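# The Asymptotically Exact Computational Resolution Limit for Line Spectral Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The computational resolution limit of Liu and Zhang is the least separation at which the number, or the positions, of $n$ line spectra can be determined from Fourier data with bounded noise. For $n\ge3$ it has been known only up to a constant factor. We determine both limits up to a factor $1+o(1)$ as the noise-to-signal ratio $\varepsilon$ tends to zero. For data on the band $[-\Omega,\Omega]$, the limit for number detection is
$$(1+o(1))\,\frac8\Omega\arctan\Big(\frac14\binom{2n-2}{n-1}^{\frac1{n-1}}\varepsilon^{\frac1{2n-2}}\Big).$$
The error is uniform in $n$, and the spectra need not form a cluster. We also prove explicit non-asymptotic bounds, and we find the exact leading constants for every finite number of samples. The main tool is an Ingham inequality below the critical length with the optimal exponential rate.

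**Keywords:** line spectral estimation, resolution limit, super-resolution, Ingham inequality.

## 1 Introduction

We study how close line spectra can be before noise hides their number or their positions. Let $\mu=\sum_{j=1}^na_j\delta_{y_j}$, where $n\ge2$, $y_j\in\mathbb R$, $a_j\in\mathbb C$ and $|a_j|\ge m_{\min}$. Put $d_{\min}=\min_{p\ne j}|y_p-y_j|$. The measurement is
$$\mathbf Y(\omega)=\mathcal F\mu(\omega)+\mathbf W(\omega),\qquad \mathcal F\mu(\omega)=\sum_{j=1}^na_je^{iy_j\omega},\qquad |\mathbf W(\omega)|<\sigma,\qquad \omega\in\mathcal S_M .$$
For an integer $M>2n$, the set $\mathcal S_M$ consists of $M$ equispaced points from $-\Omega$ to $\Omega$, with step $h=2\Omega/(M-1)$. This is the model of [LZ]. We also allow $\mathcal S_\infty=[-\Omega,\Omega]$, which is the model of [LA]. We write $[\mu]$ for the restriction of $\mathcal F\mu$ to $\mathcal S_M$, and
$$\varepsilon=\frac{\sigma}{m_{\min}},\qquad I(n,\Omega)=\Big[-\frac{(n-1)\pi}{2\Omega},\frac{(n-1)\pi}{2\Omega}\Big].$$

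### 1.1 Literature review

The rate at which noise is amplified below the Rayleigh length $\pi/\Omega$ was studied on a grid in [Do, DN, LL] and off the grid in [BGY]. Liu and Zhang [LZ] introduced the limits $\mathcal D_{num}$ and $\mathcal D_{supp}$ for number detection and support recovery. For spectra in $I(n,\Omega)$ they proved
$$\frac{0.81e^{-3/2}}{\Omega}\varepsilon^{\frac1{2n-2}}<\mathcal D_{num}\le\frac{4.4\pi e}{\Omega}\varepsilon^{\frac1{2n-2}},\qquad \frac{0.49e^{-3/2}}{\Omega}\varepsilon^{\frac1{2n-1}}<\mathcal D_{supp}\le\frac{5.88\pi e}{\Omega}\varepsilon^{\frac1{2n-1}}.$$
For $M=\infty$, Liu and Ammari [LA] lowered the upper constants to $2e\pi$ and $2.36e\pi$, and the lower constants were raised to $2/e$ in [LHA]. To our knowledge these are the best bounds for general $n$. They leave a gap of a factor larger than $20$.

For $n=2$ and $\varepsilon\le\frac12$, the exact value $\mathcal D_{num}=\frac4\Omega\arcsin\sqrt\varepsilon$ is found in [LA]. Recent work treats the role of the relative phase of two spectra [HLW] and higher dimensions [HLL].

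A related quantity is the smallest eigenvalue of the Gram matrix of $n$ exponentials on $[-T,T]$ whose frequencies are $d$-separated. For $Td>\pi$, the normalized eigenvalue is bounded below independently of $n$ [In, MV]. For $Td<\pi$ and equispaced frequencies, it decays at the exponential rate $\tan^{2n}(Td/4)$ [Sl]; see [SU] for discrete analogues. For general clustered frequencies, [KN, BG] give lower bounds of the form $(Td/c)^{2n-2}$, with $c$ well above the equispaced value $4$.

### 1.2 Main contribution

We close the constant-factor gap. For $M=\infty$ and arbitrary real positions, we show that if $96n\varepsilon<1$ then
$$\frac8\Omega\arctan\Big(\Big(\frac{\varepsilon}{151n^2}\Big)^{\frac1{2n-2}}\Big)\le\mathcal D_{num}\le\frac8\Omega\arctan\Big((96n\varepsilon)^{\frac1{2n-2}}\Big).$$
The ratio of the two sides is $1+O(\frac{\log n}n)$, uniformly in $\varepsilon$. For each fixed $n$ and $M$, we also compute the exact leading constant as $\varepsilon\to0$. Together these results give the formula in the abstract. We prove the same results for $\mathcal D_{supp}$, with non-explicit absolute constants in the non-asymptotic bounds.

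The main step is to show that Slepian's equispaced rate is a lower bound for every separated set. The scheme of building a weight and then rounding its zero density to integers comes from the Beurling–Malliavin theory of multipliers [BM]. We construct the weight explicitly and control it with Boole's lemma [Bo], as in the Stein–Weiss computation of the distribution of the Hilbert transform of an indicator function [SW].

### 1.3 Organization of the paper

Section 2 states the results. Section 3 proves the Ingham inequality and constructs the matching examples. Section 4 proves the results of Section 2, and Section 5 lists what remains open. The appendix contains four elementary lemmas.

## 2 Main results

When $M<\infty$, we exclude aliasing by assuming $y_j\in I(n,\Omega)$, as in [LZ], and by placing the atoms of candidate measures in $[-\pi/h,\pi/h]$. When $M=\infty$, positions are unrestricted unless stated otherwise. The following definition is that of [LZ], taken in the worst case over sources and noise as in [LA].

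**Definition 2.1.** A discrete measure $\hat\mu$ is *$\sigma$-admissible* if $|\mathcal F\hat\mu-\mathbf Y|<\sigma$ on $\mathcal S_M$. It *locates* $\mu$ if it has exactly one atom in each interval $|y-y_j|<d_{\min}/2$.

- $\mathcal D_{num}$ is the infimum of all $d$ such that, for every $\mu$ with $d_{\min}\ge d$ and every noise, no $\sigma$-admissible measure has fewer than $n$ atoms.
- $\mathcal D_{supp}$ is the infimum of all $d$ such that, for every $\mu$ with $d_{\min}\ge d$ and every noise, each $\sigma$-admissible measure with $n$ atoms locates $\mu$.

We assume $\varepsilon<\frac12$ throughout and begin with number detection.

**Theorem 2.1.** *Let $M=\infty$. Then*
$$\frac8\Omega\arctan\Big(\Big(\frac{\varepsilon}{151n^2}\Big)^{\frac1{2n-2}}\Big)\le\mathcal D_{num}\le\frac{2\pi}{(1-2\varepsilon)\Omega}.$$
*If $96n\varepsilon<1$, then also*
$$\mathcal D_{num}\le\frac8\Omega\arctan\Big((96n\varepsilon)^{\frac1{2n-2}}\Big).\tag{2.1}$$
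*There is an absolute constant $C_0$ such that (2.1) also holds for finite $M\ge C_0n^{5/2}$, with $384$ in place of $96$ in both the hypothesis and the bound.*

The lower bound comes from $n$ equispaced spectra with equal positive amplitudes and a positive $\hat\mu$. It therefore holds for positive sources too. It also holds for finite $M$ and spectra in $I(n,\Omega)$ whenever it does not exceed $\pi/\Omega$.

For small $n$ the factor $96n$ matters. The next bound improves the constants $4.4\pi e$ and $2e\pi$, in their respective models, for every $n$ and $\varepsilon$.

**Proposition 2.1.** *Let the spectra lie in $I(n,\Omega)$. Put $\Omega'=\Omega$ if $M=\infty$, and $\Omega'=(n-1)h\lfloor\frac{M-1}{2n-2}\rfloor\in(\Omega/2,\Omega]$ otherwise. Then*
$$\mathcal D_{num}\le\frac{4\pi}{\Omega'}\,\varepsilon^{\frac1{2n-2}}.$$

Support recovery obeys the same law as number detection, with the exponent $\frac1{2n-1}$.

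**Theorem 2.2.** *Let $M=\infty$. There is an absolute constant $C\ge1$ such that*
$$\frac8\Omega\arctan\Big(\Big(\frac{\varepsilon}{Cn^2}\Big)^{\frac1{2n-1}}\Big)\le\mathcal D_{supp}\le\frac8\Omega\arctan\Big((Cn^3\varepsilon)^{\frac1{2n-1}}\Big),$$
*where the upper bound is asserted when $Cn^3\varepsilon<1$.*

To state the exact constants, put
$$B_n=\binom{2n-2}{n-1},\qquad s_n=\max_{0\le k\le n}\sum_{j=0}^{n-1}\frac{\binom{n-1}{j}^2}{|j-k+\frac12|}.$$
Let $\kappa_N$ be the least maximum modulus on $\Omega^{-1}\mathcal S_M$ of a monic polynomial of degree $N$. For $M=\infty$, Chebyshev's theorem gives $\kappa_N=2^{1-N}$.

**Theorem 2.3.** *Fix $n\ge2$ and $2n<M\le\infty$. As $\varepsilon\to0$,*
$$\mathcal D_{num}\sim\frac{C_{num}}\Omega\varepsilon^{\frac1{2n-2}},\qquad \mathcal D_{supp}\sim\frac{C_{supp}}\Omega\varepsilon^{\frac1{2n-1}},$$
*where*
$$C_{num}=\Big(\frac{2B_n^2}{\kappa_{2n-2}}\Big)^{\frac1{2n-2}},\qquad C_{supp}=\Big(\frac{2(2n-1)B_ns_n}{\kappa_{2n-1}}\Big)^{\frac1{2n-1}}.$$

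For $M=\infty$ we get $C_{num}=2B_n^{1/(n-1)}$. This equals $4$, $2\sqrt6$ and $2\sqrt[3]{20}$ for $n=2,3,4$, and the first value agrees with the two-point formula of [LA]. Since $B_n/n\le s_n\le2B_n$, both $C_{num}$ and $C_{supp}$ tend to $8$ as $n\to\infty$.

**Corollary 2.1.** *Let $M=\infty$. As $\varepsilon\to0$, uniformly in $n\ge2$,*
$$\mathcal D_{num}\sim\frac8\Omega\arctan\Big(\frac{C_{num}}8\varepsilon^{\frac1{2n-2}}\Big),\qquad \mathcal D_{supp}\sim\frac8\Omega\arctan\Big(\frac{C_{supp}}8\varepsilon^{\frac1{2n-1}}\Big).$$

**Remark 2.1.** For $M=\infty$, the best constant in an upper bound of the form given in [LZ] tends to $8$ as $n\to\infty$. A pure power law is accurate only when $\varepsilon^{1/n}$ is small. If $\varepsilon\to0$ and $\log(1/\varepsilon)=o(n)$, both limits tend to $2\pi/\Omega$, which is twice the Rayleigh length.

## 3 Exponential sums below the critical length

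### 3.1 Notation and preliminaries

Let $y_1<\dots<y_n$ be $d$-separated, that is, $y_{j+1}-y_j\ge d$. Here $n=1$ is allowed. Let $0<Td<\pi$, and set
$$\alpha=\frac{Td}2,\quad \tau=\tan\frac\alpha2,\quad L=\frac{nd}2,\quad P(z)=\prod_j(z-y_j),\quad J_j=\Big[y_j-\frac d2,y_j+\frac d2\Big],\quad J=\bigcup_jJ_j.$$
We call the configuration $y_j=(j-\frac{n+1}2)d$ the *comb*. For the comb, $J=[-L,L]$. The open upper half-plane is denoted by $\mathbb C_+$.

We use Boole's lemma [Bo]: for real $b,x_k$ and $m_k>0$, the map $x\mapsto x+b-\sum_k\frac{m_k}{x-x_k}$, with a finite sum, preserves Lebesgue measure on $\mathbb R$.

**Lemma 3.1.** *There is a function $\Psi$, analytic in $\mathbb C_+$ and continuous and zero-free on its closure, such that $\Phi=P\Psi$ has the following properties.*

(a) *On $\mathbb R$, $\arg\Psi=-\pi\vartheta$, where $\vartheta$ is nondecreasing, Lipschitz, and constant on each $J_j$.*

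(b) *$e^{iTz}\Phi(z)$ has a finite nonzero limit at infinity, and $|\Phi(z)|\le2e^{T\operatorname{Im}z}$.*

(c) *$|P'(y_j)\Psi(y_j)|\ge\frac{2e}d\tau^n$ for every $j$.*

(d) *For the comb with $n\ge2$, put $A=L/\sin\alpha$. Then $\vartheta$ is constant on $[-A,A]$, and $|\Phi(x)|\ge1$ for real $|x|\ge A$. Moreover, $|P'(y_j)\Psi(y_j)|\le\frac{2\sqrt3\pi}d\tau^n$ for some $j$.*

*Proof.* **Step 1.** The function
$$w(z)=\frac12\int_J\frac{dt}{t-z}$$
maps $\mathbb C_+$ into the strip $0<\operatorname{Im}\zeta<\pi/2$. The function $\cosh$ maps this strip conformally onto $\{\operatorname{Re}\zeta>0\}\setminus[1,\infty)$, a set that is mapped into itself by multiplication by $\cos\alpha$. Hence the equation
$$\cosh\tilde w=\cos\alpha\,\cosh w$$
defines an analytic map $\tilde w$ from $\mathbb C_+$ into the same strip.

The real parts $v=\operatorname{Re}w$ and $\tilde v=\operatorname{Re}\tilde w$ have the same sign in $\mathbb C_+$. The difference $\tilde w-w$ extends continuously to $\mathbb R$; at the boundary points of $J$, where $v\to\pm\infty$, it tends to $\pm\log\cos\alpha$. The boundary values satisfy
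$$\begin{aligned}
&\operatorname{Im}\tilde w=\operatorname{Im}w=\tfrac\pi2,&&\sinh\tilde v=\cos\alpha\sinh v&&\text{in the interior of }J,\\
&\operatorname{Im}w=0\le\operatorname{Im}\tilde w\le\alpha,&&\cosh\tilde v=\max(1,\cos\alpha\cosh v)&&\text{on }\mathbb R\setminus J.
\end{aligned}\tag{3.1}$$
Define $\Psi$, up to a constant factor, by $\Psi'/\Psi=\frac2d(w-\tilde w)$. Then $\pi\vartheta'=\frac2d\operatorname{Im}(\tilde w-w)$ lies in $[0,T]$ and vanishes on $J$. This proves (a).

**Step 2.** We claim that, whatever the configuration,
$$\int_{\mathbb R}\tilde v^+\,dx=\int_{\mathbb R}\tilde v^-\,dx=L\log\frac1\tau.\tag{3.2}$$
The function $r=e^{2w}=\prod_j\frac{z-y_j-d/2}{z-y_j+d/2}$ is real rational, maps $\mathbb C_+$ into itself, and equals $1-2L/z+O(z^{-2})$ at infinity. Hence
$$\chi=L\,\frac{1+r}{1-r}=-L\coth w$$
is real rational, maps $\mathbb C_+$ into itself, and equals $z+O(1)$ at infinity. It therefore has the form in Boole's lemma.

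Now $\tilde v$ is a function of $\chi$, and this function depends only on $L$ and $\alpha$. So $\tilde v$ has the same distribution as it has for the comb, where $\chi(z)=z$.

For the comb, $\tilde v$ is odd and is nonpositive on $(0,\infty)$. Also $\tanh|v(x)|=\min(x/L,L/x)$ for $x>0$. By (3.1), for $t>0$ the set $\{x>0:|\tilde v(x)|>t\}$ is the interval with endpoints
$$\frac{L\sinh t}{\sqrt{\sinh^2t+\cos^2\alpha}}\qquad\text{and}\qquad\frac{L\cosh t}{\sqrt{\cosh^2t-\cos^2\alpha}}.$$
Integrating its length over $t>0$ and applying Lemma 6.1 gives (3.2).

**Step 3.** Let $K(x)=\log|x|-\int_{-1/2}^{1/2}\log|x-t|\,dt$. Since $\frac2dw$ is the derivative of $-\frac1d\int_J\log(z-t)\,dt$, on $\mathbb R$ we have
$$\log|\Phi(x)|=u(x)+\sum_jK\Big(\frac{x-y_j}d\Big),\qquad u'=-\frac2d\tilde v.$$
By (3.2), the positive and negative variations of $u$ both equal $n\log(1/\tau)$. Choose the constant factor in $\Psi$ so that $\sup u=0$. Then $u\ge n\log\tau$ on $\mathbb R$.

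Lemma 6.2 gives $|\Phi|\le2$ on $\mathbb R$, $|\Phi|\ge e^u$ outside $J$, and
$$\frac{2e}de^{u(y_j)}\le|P'(y_j)\Psi(y_j)|\le\frac{2\pi}de^{u(y_j)}.\tag{3.3}$$
This proves (c).

At infinity, $\cosh w=1+O(z^{-2})$, so $\tilde w=i\alpha+O(z^{-2})$ and $\Phi'/\Phi=-iT+O(z^{-2})$. Thus $e^{iTz}\Phi$ has a finite nonzero limit, and the maximum principle gives (b).

**Step 4.** For the comb and $|x|>L$, we have $\cosh v=|x|/\sqrt{x^2-L^2}$. Hence $\cos\alpha\cosh v\ge1$ exactly when $|x|\le A$. It follows that $\vartheta'=0$ on $[-A,A]$ and $\tilde v=0$ outside this interval.

The function $u$ is even and is nondecreasing on $[0,\infty)$. So $u=0$ for $|x|\ge A$, and $u(0)=n\log\tau$. One node $y_j$ equals $0$ or $d/2$. Since $|\tilde v|\le|v|\le\operatorname{artanh}\frac1n\le\log\sqrt3$ on $[0,d/2]$, this node satisfies $u(y_j)\le u(0)+\log\sqrt3$. Now (3.3) gives (d). ∎

### 3.2 Main results on exponential sums

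**Theorem 3.1.** *Let $y_1,\dots,y_n$ be $d$-separated, let $0<Td<\pi$, and put $\tau=\tan(Td/4)$. There are $\varphi_j\in L^2[-T,T]$ such that*
$$\int_{-T}^T\varphi_j(s)e^{iy_ks}\,ds=\delta_{jk},\qquad \|\varphi_j\|_1^2\le2T\|\varphi_j\|_2^2\le48\,\tau^{2-2n}.$$
*Consequently, for all $c\in\mathbb C^n$,*
$$\frac1{2T}\int_{-T}^T\Big|\sum_jc_je^{iy_js}\Big|^2ds\ge\frac{\tau^{2n-2}}{48n}\sum_j|c_j|^2.$$

*Proof.* Fix $j$ and translate so that $y_j=0$. Multiply $\Psi$ by a unimodular constant so that $\vartheta=0$ on $J_j$.

**Step 1.** Let $[\vartheta]$ denote $\vartheta$ rounded towards zero, and put $\xi=\vartheta-[\vartheta]$. Then $0\le\xi<1$ on $(0,\infty)$, $-1<\xi\le0$ on $(-\infty,0)$, and $\xi=0$ near $0$. Moreover, $\xi$ is Lipschitz apart from isolated jumps of size $-1$. Define
$$g(z)=\exp\int_{\mathbb R}\xi(t)\Big(\frac1{t-z}-\frac1t\Big)dt,\qquad z\in\mathbb C_+.$$
Near a jump point $x_0$, the function $g$ is $z-x_0$ times a function that is continuous up to $\mathbb R$. Hence $g$ extends continuously to $\mathbb R$, with $g(0)=1$, and $\arg g=\pi\xi$ away from the jumps.

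Therefore $\Psi g$ is real on $\mathbb R$, and it extends by reflection to an entire function. So
$$F(z)=\frac{P(z)\Psi(z)g(z)}{zP'(0)\Psi(0)}$$
is entire, is real on $\mathbb R$, and satisfies $F(y_k)=\delta_{jk}$.

**Step 2.** The argument of $zg(z)$ is the Poisson integral of $\pi(\xi+1_{t<0})$, which takes values in $[0,\pi]$. So $zg(z)$ has nonnegative imaginary part in $\mathbb C_+$. Near $0$ it is analytic and real on $\mathbb R$, with value $0$ and derivative $1$ at $0$. Its Nevanlinna representation is thus
$$zg(z)=bz+\int\Big(\frac1{t-z}-\frac1t\Big)d\varsigma(t),\qquad b\ge0,\quad\varsigma\ge0,\quad b+\int\frac{d\varsigma}{t^2}=1.$$
Rearranging gives
$$\frac{g(z)}z=\frac1z+\int\frac{t^{-2}\,d\varsigma(t)}{t-z}.$$
This is the Cauchy transform of a measure of total variation at most $2$. On the line $\operatorname{Im}z=\eta>0$, it has modulus at most $2/\eta$ and $L^2$ norm at most $2\sqrt{\pi/\eta}$.

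Put $\rho=\frac de\tau^{-n}$. By Lemma 3.1(b), (c) and reflection,
$$|F(x\pm i\eta)|\le\frac{2\rho e^{T\eta}}\eta,\qquad\int_{\mathbb R}|F(x\pm i\eta)|^2dx\le\frac{4\pi\rho^2e^{2T\eta}}\eta.\tag{3.4}$$

**Step 3.** The function $\log|\operatorname{Im}z|$ is locally integrable. So the sub-mean-value inequality for $\log|F|$ on unit discs turns the first bound in (3.4) into $|F(z)|\le\mathrm{const}\cdot e^{T|\operatorname{Im}z|}$ on $\mathbb C$. The Paley–Wiener theorem, applied to $F(\cdot+i\eta)$, gives $F(z)=\int_{-T}^T\varphi_j(s)e^{izs}ds$ with $\varphi_j\in L^2$.

Averaging Plancherel's identity over the two lines $\operatorname{Im}z=\pm\eta$, we get
$$2\pi\int_{-T}^T|\varphi_j(s)|^2\cosh(2\eta s)\,ds\le\frac{4\pi\rho^2e^{2T\eta}}{\eta}.$$
Take $\eta=1/(2T)$ and use $Td\le4\tau$. Then
$$2T\|\varphi_j\|_2^2\le8eT^2\rho^2\le\frac{128}e\tau^{2-2n}<48\tau^{2-2n}.$$
Finally, if $f=\sum_kc_ke^{iy_ks}$, then $c_j=\int_{-T}^T\varphi_jf$. The Cauchy–Schwarz inequality and summation over $j$ give the last assertion. ∎

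The same weight produces measures that are hard to distinguish.

**Theorem 3.2.** *Let $n\ge2$, $0<\Omega d<2\pi$ and $\tau=\tan(\Omega d/8)$. Let $\mu=\sum_j\delta_{y_j}$ be supported on the comb.*

(i) *There is a positive $\hat\mu$ with $n-1$ atoms in $(y_1,y_n)$ such that $|\mathcal F\mu-\mathcal F\hat\mu|\le96\pi n^2\tau^{2n-2}$ on $[-\Omega,\Omega]$.*

(ii) *There is a positive $\hat\mu$ with $n$ atoms, one of them at $y_n+d/2$, such that $|\mathcal F\mu-\mathcal F\hat\mu|\le960\pi n^2\tau^{2n-1}$ on $[-\Omega,\Omega]$.*

*Proof.* **Step 1.** Apply Lemma 3.1 with $T=\Omega/2$, and normalize $\Psi$ to be positive on $[-A,A]$. By reflection, $\Phi$ is analytic in $U=\mathbb C\setminus\{x\in\mathbb R:|x|\ge A\}$. Its only zeros there are the simple zeros $y_j$.

The function $q(z)=(1+\sqrt{1-z^2/A^2})^{-3}$ is analytic in $U$. It satisfies $q(y_j)\ge\frac18$, $q=O(|z|^{-3})$ at infinity, and $|q(x)|=(A/|x|)^3$ on the two slits. Put
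$$p_j=\frac{\beta q(y_j)}{\Phi'(y_j)^2}>0,\qquad R(z)=\sum_j\frac{p_j}{z-y_j},$$
where $\beta$ is chosen so that $\sum_jp_j=1$. Lemma 3.1(d) gives $\beta\le96\pi^2\tau^{2n}/d^2$. Since $\sin\alpha\ge\tau$,
$$\frac{4\beta A^2}\pi\le96\pi n^2\tau^{2n-2}.\tag{3.5}$$

**Step 2.** Take $\lambda=0$ or $\lambda=R(L)$. The function $R$ is strictly decreasing between its poles, so $R-\lambda$ has one simple zero in each interval $(y_j,y_{j+1})$. If $\lambda=R(L)$, it has one further zero, at $L=y_n+d/2$. There are no other zeros.

The function $\beta q/(\Phi^2(R-\lambda))$ has a simple pole with residue $1$ at each $y_j$. At each zero of $R-\lambda$ it has a simple pole with negative residue. Its residues therefore form a measure $\mu-\hat\mu$ with $\hat\mu$ positive, and
$$\mathcal F\mu(\omega)-\mathcal F\hat\mu(\omega)=\frac\beta{2\pi i}\oint\frac{e^{i\omega z}q(z)}{\Phi(z)^2(R(z)-\lambda)}\,dz.$$
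For $|\omega|\le\Omega$, Lemma 3.1(b) shows that the integrand is $O(|z|^{-2})$ at infinity. We may therefore move the contour onto the four sides of the slits, where $|\Phi|\ge1$.

**Step 3.** Let $\lambda=0$. On the slits, $|R(x)|\ge1/(2|x|)$. So the modulus of the right side is at most
$$\frac\beta{2\pi}\cdot4\int_A^\infty\Big(\frac Ax\Big)^32x\,dx=\frac{4\beta A^2}\pi.$$
With (3.5), this proves (i).

For (ii), suppose first that $\sin\alpha\le\frac15$, and take $\lambda=R(L)\ge1/(2L)$. On the slits, $|R|\le1/(A-L)\le1/(4L)$, and so $|R-\lambda|\ge1/(4L)$. The bound becomes $4\beta AL/\pi$. Since $L/A=\sin\alpha\le2\tau$, (3.5) gives (ii).

If $\sin\alpha>\frac15$, then $\tau>\frac1{10}$. In this case, add a sufficiently small positive atom at $L$ to the measure from (i). ∎

## 4 Proofs of the main results in Section 2

We first restate the problem. Let $E_{num}(d)$ be the infimum of $\|[\mu]-[\hat\mu]\|_\infty$ over all $\mu$ with $|a_j|\ge1$ and $d_{\min}\ge d$, and all $\hat\mu$ with fewer than $n$ atoms. Define $E_{supp}(d)$ in the same way, using measures $\hat\mu$ with $n$ atoms that do not locate $\mu$. Both functions are nondecreasing.

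A measure $\hat\mu$ is $\sigma$-admissible for some noise exactly when $\|[\mu]-[\hat\mu]\|_\infty<2\sigma$; for sufficiency, take $\mathbf W=([\hat\mu]-[\mu])/2$. Hence, for either problem,
$$\mathcal D=\inf\{d:E(d)\ge2\varepsilon\}.\tag{4.1}$$

For a measure $\nu$ on $\mathcal S_M$ with total variation $\|\nu\|$, Fubini's theorem gives
$$\Big|\int\mathcal F\nu\,d(\mu-\hat\mu)\Big|\le\|\nu\|\,\|[\mu]-[\hat\mu]\|_\infty.\tag{4.2}$$

We say that $\Lambda$ is an *interpolation bound* on a set $\mathcal B$ if there is a linear map $c\mapsto\nu_c$, from $\mathbb C^n$ to measures on $\mathcal B$, such that $\mathcal F\nu_c(y_j)=c_j$ and $\|\nu_c\|\le\Lambda\|c\|_2$. If measures $\nu_j$ on $\mathcal B$ satisfy $\mathcal F\nu_j(y_k)=\delta_{jk}$, we may take $\Lambda^2=\sum_j\|\nu_j\|^2$.

The next lemma is a dual form of the Hankel singular-value argument in [LZ, Section 5] and [HLL].

**Lemma 4.1.** *Let $\Lambda$ be an interpolation bound on $\mathcal B$, where $\mathcal B+\mathcal B\subset\mathcal S_M$. If $|a_j|\ge1$ and $\hat\mu$ has fewer than $n$ atoms, then $\|[\mu]-[\hat\mu]\|_\infty\ge\Lambda^{-2}$.*

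*Proof.* By counting dimensions, there is a unit vector $c$ such that $\mathcal F\nu_c$ vanishes at the atoms of $\hat\mu$. Put $b_j=\overline{c_ja_j}/|a_j|$ and $\nu=\nu_c*\nu_b$. Then $\|\nu\|\le\Lambda^2$, and the left side of (4.2) equals $\sum_j|a_j||c_j|^2\ge1$. ∎

### 4.1 Proof of Theorem 2.1

**Step 1.** Let $0<\Omega d<2\pi$ and $\tau=\tan(\Omega d/8)$. Apply Theorem 3.1 with $T=\Omega/2$, Lemma 4.1 and Theorem 3.2(i). They give
$$\frac{\tau^{2n-2}}{48n}\le E_{num}(d)\le96\pi n^2\tau^{2n-2}.$$
Since $48\pi<151$, (4.1) yields the lower bound and (2.1).

**Step 2.** For $d$-separated nodes, Montgomery and Vaughan [MV] proved
$$\int_{-T}^T\Big|\sum_jc_je^{iy_js}\Big|^2ds\ge\Big(2T-\frac{2\pi}d\Big)\|c\|_2^2.$$
When $Td>\pi$, interpolation with least $L^2$ norm therefore gives the interpolation bound
$$\Lambda^2=\Big(1-\frac\pi{Td}\Big)^{-1}\quad\text{on }[-T,T].\tag{4.3}$$
Hence $E_{num}(d)\ge1-2\pi/(\Omega d)$, and so $\mathcal D_{num}\le2\pi/((1-2\varepsilon)\Omega)$.

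**Step 3.** Let $M$ be finite. We use the following Markov inequality; see [Er] and [BG, Proposition 6.4]. For real $\lambda_j$ and $f(t)=\sum_{j=1}^nc_je^{i\lambda_jt}$,
$$\max_{[0,1]}|f'|\le C_1\Big(108n^5+\sum_j\lambda_j^2\Big)^{1/2}\max_{[0,1]}|f|,$$
where $C_1$ is absolute.

Put $\mathcal B=\{-\Omega/2+kh:0\le k\le(M-1)/2\}$, so that $\mathcal B+\mathcal B\subset\mathcal S_M$. Suppose that $M\ge C_0n^{5/2}$ with $C_0$ large. After rescaling, the Markov inequality shows that every $f=\sum_jc_je^{iy_js}$ with $y_j\in I(n,\Omega)$ satisfies
$$\max_{[-\Omega/2,\Omega/2]}|f|\le2\max_{\mathcal B}|f|.$$
Thus $|c_j|\le2\|\varphi_j\|_1\max_{\mathcal B}|f|$. By the Hahn–Banach theorem, there are measures $\nu_j$ on $\mathcal B$ with $\mathcal F\nu_j(y_k)=\delta_{jk}$ and $\|\nu_j\|\le2\|\varphi_j\|_1$. Lemma 4.1 now gives $E_{num}(d)\ge\tau^{2n-2}/(192n)$, which proves the last assertion. ∎

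### 4.2 Proof of Proposition 2.1

Put $\ell=n-1$, $H=\Omega'/\ell$ and $\mathcal B=\{-\Omega/2+kH:0\le k\le\ell\}$. Then $\mathcal B+\mathcal B\subset\mathcal S_M$. Label the nodes $y_0<\dots<y_\ell$. Define $\nu_j$ on $\mathcal B$ by
$$\mathcal F\nu_j(t)=e^{-i\Omega(t-y_j)/2}\prod_{k\ne j}\frac{e^{iHt}-e^{iHy_k}}{e^{iHy_j}-e^{iHy_k}}.$$

The nodes lie in $I(n,\Omega)$, so $H|y_j-y_k|/2\le\pi/2$ and $\theta:=Hd/2\le\pi/(2\ell)$. We use the monotonicity of $\sin t$ and $(\sin t)/t$ on $(0,\pi/2]$, together with the identity $\prod_{k=1}^\ell\sin\frac{k\pi}{2\ell}=2^{1-\ell}\sqrt\ell$. These give
$$\|\nu_j\|^{-1}\ge\prod_{k\ne j}\sin(|j-k|\theta)\ge j!\,(\ell-j)!\,\theta^\ell\prod_{k=1}^\ell\frac{\sin(k\pi/2\ell)}{k\pi/2\ell}=\frac{2\sqrt\ell}{\binom\ell j}\Big(\frac{\Omega'd}{2\pi}\Big)^\ell.$$
Since $\sum_j\binom\ell j^2\le4^\ell$, Lemma 4.1 yields $E_{num}(d)\ge2(\Omega'd/4\pi)^{2\ell}$. The claim follows from (4.1). ∎

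### 4.3 Proof of Theorem 2.2

The lower bound follows from Theorem 3.2(ii) and (4.1). We prove the upper bound.

**Step 1.** Let $0<\eta<\Omega/2$ and $T=\Omega/2-\eta$. Let $\Lambda_k$ be an interpolation bound on $[-T,T]$ that is valid for all $d$-separated sets of $k$ nodes. The function
$$\phi(t)=e^{-i\eta t}-\frac{\sin\eta t}{\eta t}$$
is the Fourier transform of a measure on $[-\eta,\eta]$ of total variation $2$, and $\phi(0)=0$. We have $|\phi(t)|\ge|\sin\eta t|\ge\frac2\pi\eta|t|$ for $\eta|t|\le\frac\pi2$, and $|\phi(t)|\ge1-\frac2\pi$ otherwise. Hence
$$|\phi(t)|\ge\theta:=\tfrac13\min(1,\eta d/2)\qquad\text{for }|t|\ge d/2.$$

**Step 2.** Let $|a_j|\ge1$ and $d_{\min}\ge d$. Suppose that $\hat\mu$ has $n$ atoms and does not locate $\mu$. Then one of the following two cases occurs.

*Case 1: an atom $\hat y$ is at distance at least $d/2$ from every $y_j$.* Choose a unit vector $c$ such that $\mathcal F\nu_c$ vanishes at the other $n-1$ atoms. Put
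$$b_j=\frac{\overline{c_ja_j}}{|a_j|\,\phi(y_j-\hat y)},$$
and define $\nu$ by $\mathcal F\nu=\mathcal F\nu_c\cdot\mathcal F\nu_b\cdot\phi(\cdot-\hat y)$. Then $\|\nu\|\le2\Lambda_n^2/\theta$.

*Case 2: two atoms $\hat y,\hat y'$ lie within $d/2$ of the same node $y_k$.* Choose a unit vector $c$ with $c_k=0$ such that $\mathcal F\nu_c$ vanishes at the other $n-2$ atoms. Let $\nu_b$ interpolate, at the $n-1$ nodes $y_j$ with $j\ne k$, the values
$$b_j=\frac{\overline{c_ja_j}}{|a_j|\,\phi(y_j-\hat y)\,\phi(y_j-\hat y')}.$$
Define $\nu$ by $\mathcal F\nu=\mathcal F\nu_c\cdot\mathcal F\nu_b\cdot\phi(\cdot-\hat y)\,\phi(\cdot-\hat y')$. Then $\|\nu\|\le4\Lambda_n\Lambda_{n-1}/\theta^2$.

In both cases, $\nu$ is supported in $[-\Omega,\Omega]$ and the left side of (4.2) equals $\sum_j|a_j||c_j|^2\ge1$. Therefore
$$E_{supp}(d)\ge\min\Big(\frac\theta{2\Lambda_n^2},\frac{\theta^2}{4\Lambda_n\Lambda_{n-1}}\Big).\tag{4.4}$$

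**Step 3.** Let $0<\Omega d<2\pi$ and $\tau=\tan(\Omega d/8)$, and take $\eta=\Omega/(2n)$. Then $\theta=\Omega d/(12n)\ge\tau/(2n)$. On $(0,\pi/4]$ we have $\frac{d\log\tan t}{d\log t}=\frac{2t}{\sin2t}\le\frac\pi2$, so
$$\tan(Td/4)\ge(1-1/n)^{\pi/2}\,\tau.$$
Theorem 3.1 then allows $\Lambda_k^2=48e^\pi n\,\tau^{2-2k}$ for $k\le n$. Now (4.4) gives $E_{supp}(d)\ge c\,\tau^{2n-1}/n^3$ with an absolute constant $c>0$, and (4.1) completes the proof. ∎

### 4.4 Proof of Theorem 2.3

By scaling we may assume $\Omega=1$. Set
$$N=2n-2,\quad b=\frac{(n-1)!^2}{B_n}\quad\text{for number detection},\qquad N=2n-1,\quad b=\frac{(n-1)!^2}{s_n}\quad\text{for support recovery}.$$
By (4.1), it suffices to prove that
$$E(d)\sim\frac{b\,\kappa_N}{N!}\,d^N\qquad\text{as }d\to0.\tag{4.5}$$

**Step 1: the upper bound.** Take the comb, with its polynomial $P$ and the extremal polynomial $Q$ from Lemma 6.3. Then $\deg PQ=N+1$ and $|P'(y_j)Q(y_j)|=b\,d^N$ for all $j$. The zeros of $PQ$ are $O(d)$.

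In the support problem, $Q$ has a zero at distance at least $d/2$ from every node. If this zero is multiple, we keep one copy fixed and move the others slightly. This makes all zeros simple and changes the values $|P'(y_j)Q(y_j)|$ by a factor $1+o(1)$.

Let $\Gamma(\omega)=\sum_{l=0}^Ng_l\omega^l$ be a monic polynomial attaining $\kappa_N$, and put
$$p(z)=\sum_{l=0}^N\frac{l!}{N!}\,g_l\,(iz)^{N-l},\qquad\text{so that }p(0)=1.$$
Let $\gamma$ be the measure formed by the residues of $p/(PQ)$. As $d\to0$, uniformly for $|\omega|\le1$,
$$\mathcal F\gamma(\omega)=\frac1{2\pi i}\oint_{|z|=1}\frac{e^{i\omega z}p(z)}{P(z)Q(z)}\,dz\longrightarrow\frac1{2\pi i}\oint_{|z|=1}\frac{e^{i\omega z}p(z)}{z^{N+1}}\,dz=\frac{i^N}{N!}\Gamma(\omega).$$
All masses of $\gamma$ are nonzero, and those at the nodes have modulus $(1+o(1))/(b\,d^N)$. Rescale $\gamma$ so that the least modulus at a node is $1$. Writing the result as $\mu-\hat\mu$ gives the upper bound in (4.5).

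**Step 2: reduction to one cluster.** Take any sequence $d\to0$, and pairs $(\mu,\hat\mu)$ as in the definition of $E(d)$ with $\|[\mu]-[\hat\mu]\|_\infty=O(d^N)$. In the number problem, add atoms of mass zero so that $\hat\mu$ has $n-1$ listed atoms.

Pass to a subsequence along which each distance between two atoms either tends to zero or stays bounded away from zero. This divides the atoms into clusters.

Consider a cluster with $n'\ge1$ atoms of $\mu$ and $k'$ atoms of $\hat\mu$. Let $P_*$ and $Q_*$ be the monic polynomials with these two sets of zeros. By Lemma 6.4(i),
$$|P_*'(y_j)Q_*(y_j)|=O(d^N)\quad\text{for every node }y_j\text{ of the cluster}.\tag{4.6}$$
Suppose that $k'<n'$. Apply Lemma 6.3(i) to $Q_*(z)(z-y)^{n'-1-k'}$, where $y$ is a node of the cluster. With (4.6) this gives $d^{2n'-2}=O(d^N)$, and even $d^{2n'-2}=o(d^N)$ if $k'<n'-1$. Hence $k'<n'$ forces $N=2n-2$, $n'=n$ and $k'=n-1$.

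In the number problem, some cluster has $k'<n'$. That cluster therefore contains all the atoms.

In the support problem, no cluster has $k'<n'$, so every cluster has $k'=n'$. Since $\hat\mu$ does not locate $\mu$, some interval $|y-y_k|<d/2$ contains no atom of $\hat\mu$. For the cluster of $y_k$, Lemma 6.3(ii) and (4.6) give $d^{2n'-1}=O(d^{2n-1})$. Again $n'=n$, and there is a single cluster.

**Step 3: the lower bound.** By Lemma 6.3, some $j$ satisfies $|P_*'(y_j)Q_*(y_j)|\ge b\,d^N$. Lemma 6.4(ii), with $t_0=y_j$, then gives
$$\|[\mu]-[\hat\mu]\|_\infty\ge(1-o(1))\,\frac{b\,\kappa_N}{N!}\,d^N.$$
This proves (4.5). ∎

### 4.5 Proof of Corollary 2.1

Take any sequence $(n,\varepsilon)$ with $\varepsilon\to0$. After passing to a subsequence, either $n$ is constant or $n\to\infty$. If $n$ is constant, Theorem 2.3 applies.

Let $n\to\infty$, and let $N$ be $2n-2$ or $2n-1$ according to the problem. Enlarge the constant $C$ of Theorem 2.2 so that $C\ge151$. Then $C_{num},C_{supp}\to8$ and $(Cn^3)^{1/N}\to1$. For $s,t>0$, the ratio $\arctan(st)/\arctan t$ lies between $1$ and $s$. So Theorems 2.1 and 2.2 give the lower estimates, and they give the upper estimates whenever $Cn^3\varepsilon<1$.

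If $Cn^3\varepsilon\ge1$, then $\varepsilon^{1/N}\to1$. It remains to show that $\limsup\Omega\mathcal D\le2\pi$ in this case. For $\mathcal D_{num}$ this is contained in Theorem 2.1.

For $\mathcal D_{supp}$, fix $\delta>0$ and take $\Omega d=2\pi(1+\delta)^2$ and $T=\Omega/(2(1+\delta))$. Then (4.3) and (4.4) bound $E_{supp}(d)$ below by a positive number that depends only on $\delta$. Hence $\mathcal D_{supp}\le d$ for small $\varepsilon$, and we let $\delta\to0$. ∎

## 5 Conclusion

We have determined both computational resolution limits to leading order at high signal-to-noise ratio. For data on the full band, the result is uniform in the number of spectra, and equispaced spectra are asymptotically the worst case.

Three questions are not settled here.

1. We have no exact formula at a fixed noise level for $n\ge3$.
2. For fixed $\Omega d<2\pi$, our upper and lower bounds on the critical noise level differ by a power of $n$.
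3. For finite $M$ smaller than a multiple of $n^{5/2}$, we have the exact constants of Theorem 2.3 and the bound of Proposition 2.1, but no sharp formula that is uniform in $n$.

## 6 Appendix

**Lemma 6.1.** *For $0<\alpha<\pi/2$,*
$$\int_0^\infty\Big(\frac{\cosh t}{\sqrt{\cosh^2t-\cos^2\alpha}}-\frac{\sinh t}{\sqrt{\sinh^2t+\cos^2\alpha}}\Big)dt=\log\cot\frac\alpha2.$$

*Proof.* A primitive of the integrand is
$$\log\frac{\sinh t+\sqrt{\sinh^2t+\sin^2\alpha}}{\cosh t+\sqrt{\cosh^2t-\sin^2\alpha}}.$$
It tends to $0$ at infinity and equals $\log\tan(\alpha/2)$ at $t=0$. ∎

**Lemma 6.2.** *In the notation of Section 3.1, put $\Sigma(x)=\sum_jK((x-y_j)/d)$. Then $0\le\Sigma\le\log2$ on $\mathbb R\setminus J$, and for $x\in J_j$,*
$$K\Big(\frac{x-y_j}d\Big)\le\Sigma(x)\le\log\Big|2\sin\frac{\pi(x-y_j)}d\Big|.$$
*Moreover, $K(x)=\log(2e|x|)+o(1)$ as $x\to0$.*

*Proof.* The last claim follows from $\int_{-1/2}^{1/2}\log|t|\,dt=-\log(2e)$. For $|x|\ge\frac12$,
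$$K(x)=-\frac12\int_{-1/2}^{1/2}\log\Big(1-\frac{t^2}{x^2}\Big)dt,$$
which is positive and decreasing in $|x|$. Euler's product for the sine and Stirling's formula give $\sum_{l\in\mathbb Z}K(x-l)=\log|2\sin\pi x|$.

If $x\in J_j$, then $|x-y_{j+l}|\ge|x-y_j-ld|\ge d/2$ for $l\ne0$. If $x\notin J$, the distances from $x$ to the successive nodes on each side are at least $d/2,3d/2,\dots$. In both cases the bounds follow by comparing term by term with the full series. ∎

**Lemma 6.3.** *Let $y_1<\dots<y_n$ be $d$-separated, with $n\ge1$. Let $P(z)=\prod_j(z-y_j)$, and let $Q$ be a real monic polynomial.*

(i) *If $\deg Q=n-1$, then $\max_j|P'(y_j)Q(y_j)|\ge(n-1)!^2d^{2n-2}/B_n$.*

(ii) *If $\deg Q=n$ and $Q$ has no zero in some interval $|y-y_k|<d/2$, then $\max_j|P'(y_j)Q(y_j)|\ge(n-1)!^2d^{2n-1}/s_n$.*

*For the comb, each bound is attained, simultaneously for all $j$, by a polynomial $Q$ with only real zeros, all in $[-L,L]$. In (i) these zeros are simple. In (ii) one of them is at distance at least $d/2$ from every node.*

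*Proof.* We have $|P'(y_j)|\ge(j-1)!\,(n-j)!\,d^{n-1}$, with equality for the comb. Therefore
$$P'(y_j)^{-2}\le\frac{\binom{n-1}{j-1}^2}{(n-1)!^2\,d^{2n-2}}.\tag{6.1}$$

(i) Lagrange interpolation gives $\sum_jQ(y_j)/P'(y_j)=1$. Combine this with (6.1) and $\sum_j\binom{n-1}{j-1}^2=B_n$.

For the comb, equality holds when $Q/P$ is a positive multiple of $\sum_jP'(y_j)^{-2}/(z-y_j)$. This function has one simple zero between each pair of consecutive nodes.

(ii) Write
$$\frac{Q(z)}{P(z)}=1+\sum_j\frac{P'(y_j)Q(y_j)}{P'(y_j)^2(z-y_j)}.$$
At $z=y_k\pm d/2$ we have $|z-y_j|\ge|j-k\mp\frac12|\,d$. If the claimed bound failed, (6.1) would give $Q/P>0$ at both points. Since $P$ changes sign between them, so would $Q$, which is a contradiction.

For the comb, let $x_0$ be the point of the form $y_k\pm d/2$ that attains the maximum in the definition of $s_n$. Define $Q$ by
$$\frac{Q(z)}{P(z)}=1-\frac{(n-1)!^2d^{2n-1}}{s_n}\sum_j\frac{\operatorname{sgn}(x_0-y_j)}{P'(y_j)^2(z-y_j)}.$$
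Then equality holds for all $j$, and $Q(x_0)=0$. There is also a zero in every gap between nodes that does not contain $x_0$. This accounts for at least $n-1$ zeros, so all the zeros are real. By the definition of $s_n$, $Q/P>0$ for real $|z|>L$, so they lie in $[-L,L]$. ∎

Part (i) of the last lemma below is a variant of the location–amplitude identity of [LA].

**Lemma 6.4.** *Let $\Omega=1$, and fix $N\ge1$ and $N<M\le\infty$. Let $\gamma=\sum_{k=0}^Nb_k\delta_{t_k}$ with real $t_k$.*

(i) *If $M<\infty$, assume that $|t_0-t_k|\le3\pi/(2h)$ for all $k$. Then, with $C$ depending only on $N$ and $M$,*
$$|b_0|\prod_{k=1}^N\min(1,|t_0-t_k|)\le C\,\|[\gamma]\|_\infty.$$

(ii) *As $\max_k|t_0-t_k|\to0$, uniformly in the coefficients $b_k$,*
$$\frac{\kappa_N}{N!}\,|b_0|\prod_{k=1}^N|t_0-t_k|\le(1+o(1))\,\|[\gamma]\|_\infty.$$

The hypothesis in (i) holds in Section 4.4 because $I(n,\Omega)\subset[-\frac\pi{2h},\frac\pi{2h}]$.

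*Proof.* By continuity, we may assume that the $t_k$ are distinct.

(i) Put $h_k=h$ if $M<\infty$, and $h_k=\min(2/N,\pi/|t_0-t_k|)$ if $M=\infty$. The function
$$e^{-it}\prod_{k=1}^N\big(e^{ih_kt}-e^{ih_kt_k}\big)$$
is the Fourier transform of a measure on $\mathcal S_M$ of total variation at most $2^N$. It vanishes at $t_1,\dots,t_N$, and its modulus at $t_0$ is $\prod_k2|\sin(h_k(t_0-t_k)/2)|$. Each factor is at least a constant times $\min(1,|t_0-t_k|)$. Now apply (4.2).

(ii) Translate so that $t_0=0$. Let $\psi_l(\omega)$ be the divided difference of $t\mapsto e^{i\omega t}$ at the points $t_N,\dots,t_{N-l}$. Only $\psi_N$ involves $t_0$. So in the expansion $\mathcal F\gamma=\sum_{l=0}^N\beta_l\psi_l$ we have $\beta_N=b_0\prod_{k\ge1}(t_0-t_k)$.

The functions $\psi_l$ converge uniformly to $(i\omega)^l/l!$, and these limits are linearly independent on $\mathcal S_M$. Hence the uniform distance on $\mathcal S_M$ from $\psi_N$ to the span of $\psi_0,\dots,\psi_{N-1}$ tends to $\kappa_N/N!$. ∎
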